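\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Meq}{M^{\mathrm{eq}}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}

\title[Quasi--invariant measures concentrating on expansions]{Quasi--invariant measures concentrating on expansions of countable structures}
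\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Conley--Jahel--Panagiotopoulos, high algebraicity is the only obstruction to the existence of a $\mathrm{Sym}(\N)$-quasi--invariant probability measure on the orbit of a countable structure. We replace $\mathrm{Sym}(\N)$ by the automorphism group of an arbitrary $\omega$-categorical structure $\M$, acting on the expansions of $\M$, and determine when the theorem remains true. It does so if and only if $\M$ is $\omega$-stable and interprets no infinite group. The same class is the exact range of the Ackerman--Freer--Patel criterion for invariant measures. Both of these earlier theorems are recovered by taking $\M$ to be a pure set.
\end{abstract}

\maketitle

\section{Introduction}

Which countable structures can be produced, up to isomorphism, by a symmetric random construction? Extending a method of Petrov and Vershik \cite{PV}, Ackerman, Freer and Patel \cite{AFP} showed that the isomorphism class of a structure on $\N$ carries a $\mathrm{Sym}(\N)$-invariant probability measure exactly when the structure has no algebraicity. Conley, Jahel and Panagiotopoulos \cite{CJP} then showed that it carries a quasi--invariant one exactly when the structure is not highly algebraic, that is, when a single finite set accounts for all of its algebraicity.

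One often wants to build the random structure on top of a given structure $\M$, and then the available symmetry group is only $\Aut(\M)$. For $\Aut(\M)$-invariant measures there are representation and exchangeability theorems \cite{Ack,CT,BJM}, a de Finetti theorem \cite{JT}, and a dichotomy between essentially free and essentially transitive actions \cite{JJ}, each under suitable hypotheses on $\M$. For $\omega$-categorical $\M$, Tsankov \cite{Tsa}, generalizing Nessonov \cite{Nes}, showed that all non-singular actions of $\Aut(\M)$ are assembled from probability measure preserving actions of open subgroups. These results analyze a measure which is already given. Here we ask, as in \cite{AFP,CJP}, which orbits carry one.

Let $\M$ be a countably infinite structure with domain $M$, and let $\cN$ be an expansion of $\M$. All languages are countable. We write $[\cN]_{\M}$ for the orbit of $\cN$ under the logic action of $\Aut(\M)$. We say that $\cN$ is {\bf random over $\M$} if $[\cN]_{\M}$ carries an $\Aut(\M)$-invariant Borel probability measure. It is {\bf quasi--random over $\M$} if $[\cN]_{\M}$ carries a Borel probability measure whose null sets are preserved by $\Aut(\M)$.

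Relative algebraicity has to be measured in the set $\Meq$ of imaginaries of $\M$; see Section \ref{SS:imag} and Example \ref{Ex:imag}. For finite $A\subseteq \Meq$, let $\acl(A,\cN)$ be the set of elements of $\Meq$ with finite orbit under the pointwise stabilizer of $A$ in $\Aut(\cN)$.

\begin{definition}\label{D:main}
The expansion $\cN$ has {\bf no algebraicity over $\M$} if $\acl(A,\cN)=\acl(A,\M)$ for all finite $A\subseteq\Meq$. It is {\bf highly algebraic over $\M$} if there is no finite $F\subseteq M$ such that $\acl(A,\cN)\subseteq\acl(A\cup F,\M)$ for all finite $A\subseteq \Meq$.
\end{definition}

Our main result identifies all the $\omega$-categorical structures over which these two notions decide the existence of measures. Interpretations are allowed to use parameters.

\begin{theorem}\label{T:main}
For every $\omega$-categorical structure $\M$ the following are equivalent:
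\begin{enumerate}
\item $\M$ is $\omega$-stable and interprets no infinite group;
\item an expansion of $\M$ is quasi--random over $\M$ if and only if it is not highly algebraic over $\M$;
\item an expansion of $\M$ is random over $\M$ if and only if it has no algebraicity over $\M$.
\end{enumerate}
Moreover, if {\rm (1)} fails, then some expansion with no algebraicity over $\M$ is not even quasi--random over $\M$.
\end{theorem}

We call an $\omega$-categorical structure {\bf disintegrated} if it satisfies (1). This is the class studied by Lachlan in \cite{Lac}; see also \cite{BBM}. It contains every infinite structure interpretable in a pure set, and every stable structure which is homogeneous in a finite relational language.

In a pure set, each imaginary is interalgebraic with a finite set of points, and no further point is algebraic over such a set. Definition \ref{D:main} then reduces to the usual notions, and the implications (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3) become the main theorems of \cite{CJP} and \cite{AFP}. Neither theorem is used in our proof. Note also that the closed subgroups of $G=\Aut(\M)$ are exactly the automorphism groups of expansions. So, for disintegrated $\M$, Theorem \ref{T:main} determines all the homogeneous spaces $G/H$ with an invariant or a quasi--invariant probability measure.

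Part of the argument needs no assumption on the base structure.

\begin{theorem}\label{T:nec}
Let $\cN$ be an expansion of any countably infinite structure $\M$. If $\cN$ is random over $\M$, then it has no algebraicity over $\M$. If $\cN$ is quasi--random over $\M$, then it is not highly algebraic over $\M$.
\end{theorem}

\subsection*{Outline and sketch of proofs}
Section \ref{S:back} fixes notation and states the results we quote. In Section \ref{S:nec} we show that quasi--randomness is randomness after naming finitely many points, and we deduce Theorem \ref{T:nec}. Section \ref{S:suff} constructs measures over a disintegrated base. There the algebraically closed sets form a distributive lattice, and the measure is a monotone limit of finite systems of weights on its join-irreducible elements. Section \ref{S:fail} treats all other bases. An infinite group yields a counterexample through the triangle removal lemma, and a failure of $\omega$-stability yields one through a coloring in which certain monochromatic paths are forbidden. Section \ref{S:ex} contains examples.

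\section{Background}\label{S:back}

Throughout, $G:=\Aut(\M)$ and, when an expansion $\cN$ is given, $H:=\Aut(\cN)$. Pointwise stabilizers are denoted by $G_A$ and $H_A$. Our references for model theory are \cite{Hodges,Pil}.

\subsection{Imaginaries}\label{SS:imag}
A {\bf sort} is a quotient of some $M^n$, $n\geq 0$, by a $G$-invariant equivalence relation. The disjoint union of the sorts is $\Meq$, and its elements are the {\bf imaginaries}. Their stabilizers are precisely the open subgroups of $G$. As usual, we regard finite tuples and finite sets of imaginaries as imaginaries. We abbreviate $\acl(A,\M)$ to $\acl(A)$. For infinite $A$, this denotes the union of the closures of the finite subsets of $A$.

We use Neumann's lemma \cite[Section 4.2]{Hodges} in the following form: if $A,B,D\subseteq\Meq$ are finite and $B\cap\acl(A)=\emptyset$, then $gB\cap D=\emptyset$ for some $g\in G_A$.

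For finite $F\subseteq M$, let $\M_F$ and $\cN_F$ be the structures obtained by naming the points of $F$. The stabilizers in $G_F$ of the imaginaries of $\M$, and of the imaginaries of $\M_F$, form the same family of groups. So we may use $\Meq$ to compute algebraicity over $\M_F$.

\begin{lemma}\label{L:name}
$\cN$ is not highly algebraic over $\M$ if and only if $\cN_F$ has no algebraicity over $\M_F$ for some finite $F\subseteq M$.
\end{lemma}
\begin{proof}
If $\acl(A,\cN)\subseteq\acl(A\cup F)$ for all finite $A$, then replacing $A$ by $A\cup F$ gives $\acl(A\cup F,\cN)=\acl(A\cup F)$. The converse holds because $\acl(A,\cN)\subseteq\acl(A\cup F,\cN)$.
\end{proof}

\subsection{Logic action}
The group $G$ acts continuously, by push-forward, on the Polish space of structures on $M$ in the language of $\cN$. The map $gH\mapsto g\cN$ is a continuous bijection from the Polish space $G/H$ onto $[\cN]_\M$. Hence it is an equivariant Borel isomorphism.

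\begin{lemma}\label{L:support}
Let $U\leq V$ be open subgroups of $G$, and let $\mu$ be a nonzero $V$-invariant measure on $V\cN$. Then $\mu(U\cN')>0$ for every $\cN'\in V\cN$. In particular, if $\cN_F$ is random over $\M_F$, then the same holds for every finite set containing $F$.
\end{lemma}
\begin{proof}
Countably many $V$-translates of $U\cN'$ cover $V\cN$. For the last assertion, restrict the measure and normalize it.
\end{proof}

\subsection{$\omega$-categorical structures}\label{SS:cat}
Assume that $\M$ is $\omega$-categorical. Then $\Meq$ is countable. For finite $A$, the group $G_A$ has finitely many orbits on each sort, and these are the types over $A$. We call a set {\bf closed} if it is of the form $\acl(a)$ for some imaginary $a$. A closed set meets each sort in a finite set.

Each sort has only finitely many $a$-definable equivalence relations, and therefore only finitely many types over $\acl(a)$. So all types over closed sets are isolated and are realized in $\Meq$. By back-and-forth, every elementary map into $\Meq$ whose domain is a closed set extends to an element of $G$.

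In a stable theory we write $A\perp_C B$ for forking independence. Recall that types over algebraically closed sets of imaginaries are stationary. The theory is {\bf one-based} if $a\perp_{\acl(a)\cap\acl(b)}b$ for all $a,b$. The following fact rests on the work of Zilber and of Cherlin--Harrington--Lachlan \cite{CHL}. See \cite[Chapter 2]{Pil} and \cite{BIT} for (1), and \cite{BH} and \cite[Chapter 5]{Pil} for (2).

\begin{fact}\label{F:CHL}
Let $\M$ be $\omega$-categorical.
\begin{enumerate}
\item $\M$ is $\omega$-stable if and only if it is stable and one-based. In that case every imaginary has finite $U$-rank.
\item If $\M$ is $\omega$-stable and interprets no infinite group, then forking is trivial: three imaginaries which are pairwise independent over a set are independent over it.
\end{enumerate}
\end{fact}

Let $F\subseteq M$ be finite, and let $\mu$ be an invariant probability measure on a standard Borel $G_F$-space. For $F\subseteq A\subseteq\Meq$, let $\cF_A$ be the $\sigma$-algebra generated by the events which are $G_{A_0}$-invariant, modulo null sets, for some finite $A_0$ with $F\subseteq A_0\subseteq A$. The following is \cite[Theorem 3.4]{JT}, applied to $\M_F$.

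\begin{fact}[Jahel--Tsankov]\label{F:JT}
Let $\M$ be $\omega$-categorical. If $A,B\subseteq\Meq$ are algebraically closed and contain $F$, then $\cF_A$ and $\cF_B$ are conditionally independent over $\cF_{A\cap B}$.
\end{fact}

\section{Highly algebraic expansions are never quasi--random}\label{S:nec}

In this section $\M$ is an arbitrary countably infinite structure. Our goal is the following lemma.

\begin{lemma}\label{L:local}
$\cN$ is quasi--random over $\M$ if and only if $\cN_F$ is random over $\M_F$ for some finite $F\subseteq M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:nec} from Lemma \ref{L:local}]
Let $\mu$ be an invariant probability measure on $[\cN]_\M$, and let $b\in\acl(A,\cN)$. Then $S:=H_Ab$ is finite. The map $g\cN\mapsto gS$, for $g\in G_A$, is well defined, Borel and $G_A$-equivariant. Its domain has positive measure by Lemma \ref{L:support}. So the countable transitive $G_A$-set $\{gS\colon g\in G_A\}$ has a nonzero finite invariant measure, and must be finite. Thus $b\in\acl(A)$. This proves the first assertion. The second follows by applying the first to $\M_F$ and using Lemmas \ref{L:name} and \ref{L:local}.
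\end{proof}

For $\omega$-categorical $\M$, Lemma \ref{L:local} can be read off from \cite{Tsa}. The fixed vector argument below is the one used there, and the averaging over cosets is as in \cite[Section 4]{CJP}.

\begin{proof}[Proof of Lemma \ref{L:local}]
Let $\nu$ be a $G_F$-invariant probability measure on $G_F\cN$, and let $(g_n)$ represent the left cosets of $G_F$. Since $G$ permutes the measures $g_n\nu$, any convex combination of all of them with positive coefficients is quasi--invariant.

Conversely, let $\mu$ be a quasi--invariant probability measure on $G/H$. We view each $g\mu$ as an element of the separable space $L^1(\mu)$. For fixed $g_0$, the function
\[g\mapsto\|g\mu-g_0\mu\|_1=\sup\Big\{\int \big(f(gx)-f(g_0x)\big)\,d\mu(x)\colon f\text{ continuous},\ |f|\leq 1\Big\}\]
is lower semicontinuous. So $G$ is covered by countably many closed sets of the form $\{g\colon \|g\mu-g_0\mu\|_1\leq 1/8\}$. By the Baire category theorem, one of them contains a coset $g_1V$ of an open subgroup $V$. Hence $\|v\mu-\mu\|_1=\|g_1v\mu-g_1\mu\|_1\leq1/4$ for all $v\in V$.

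Consider the action of $G$ on $L^2(\mu)$ by the linear isometries
\[\kappa(g)\xi:=\Big(\frac{d(g\mu)}{d\mu}\Big)^{1/2}\,\xi\circ g^{-1}.\]
Since $(\sqrt t-1)^2\leq|t-1|$, the closed convex hull of $\kappa(V)1$ lies within distance $1/2$ of the constant function $1$. Its unique element $\xi$ of least norm is therefore nonzero, and it is fixed by $V$. Thus $\xi^2\mu$ is a nonzero finite $V$-invariant measure. It charges one of the countably many $V$-orbits, say $Vg\cN$. Translating by $g^{-1}$, we get a nonzero finite $V'$-invariant measure on $V'\cN$, where $V':=g^{-1}Vg$. Choose $F$ with $G_F\leq V'$. By Lemma \ref{L:support} we may restrict this measure to $G_F\cN$ and normalize it.
\end{proof}

\section{Over a disintegrated structure, algebraicity is the only obstruction}\label{S:suff}

This section is devoted to the following existence theorem.

\begin{theorem}\label{T:suff}
If $\M$ is disintegrated and $\cN$ has no algebraicity over $\M$, then $\cN$ is random over $\M$.
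\end{theorem}

\begin{proof}[Proof of {\rm (1)$\Rightarrow$(2)} and {\rm (1)$\Rightarrow$(3)} of Theorem \ref{T:main} from Theorem \ref{T:suff}]
Theorems \ref{T:nec} and \ref{T:suff} give (3) and one direction of (2). If $\cN$ is not highly algebraic over $\M$, take $F$ as in Lemma \ref{L:name}. Since $\M_F$ is again disintegrated, $\cN_F$ is random over $\M_F$. By Lemma \ref{L:local}, $\cN$ is quasi--random over $\M$.
\end{proof}

For the rest of the section we fix $\M$ and $\cN$ as in Theorem \ref{T:suff}. The idea of alternately adding witnesses and duplicating points comes from \cite{PV,AFP}. In our setting a point cannot in general be duplicated on its own, so we first find the objects which can take the place of points.

\subsection{The lattice of closed sets}
For closed sets $A,B$, put $A\vee B:=\acl(A\cup B)$. The next lemma is a standard consequence of Fact \ref{F:CHL}.

\begin{lemma}\label{L:lattice}
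\begin{enumerate}
\item The closed sets form a distributive lattice under $\cap$ and $\vee$. Each closed set has finitely many closed subsets.
\item Let $A,B$ be closed. If $g\in G$ fixes $A\cap B$ pointwise and $A\cap gB=A\cap B$, then some element of $G_A$ agrees with $g$ on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B\subsetneq B'\subseteq\acl(a)$ are closed, then $U(a/B')<U(a/B)$. So chains of closed subsets of $\acl(a)$ have bounded length. It follows that every algebraically closed subset of $\acl(a)$ is closed, and so we have a lattice.

Let $A,B,C$ be closed with $A\subseteq C$, and put $C':=A\vee(B\cap C)$. One-basedness gives $B\perp_{B\cap C}C$, hence $A\vee B\perp_{C'}C$, and hence $(A\vee B)\cap C=C'$. So the lattice is modular. If it were not distributive, it would contain distinct $A,B,C$ with the same pairwise intersections $D$ and the same pairwise joins. These are pairwise independent over $D$. Triviality gives $C\perp_D A\vee B$, so $C=D$. By symmetry $A=B=D$, a contradiction. Since a distributive lattice of finite length is finite, (1) follows.

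In (2), both $B$ and $gB$ are independent from $A$ over $A\cap B$. By stationarity, $\mathrm{id}_A\cup (g\upharpoonright B)$ is elementary. It extends to $A\vee B$, and then to an element of $G$.
\end{proof}

Let $J$ be the set of {\bf join-irreducible} closed sets, that is, of those $j$ which have a largest closed proper subset $j^-$. For closed $A$ put $J(A):=\{j\in J\colon j\subseteq A\}$, and for $a\in\Meq$ put $J(a):=J(\acl(a))$. By Birkhoff's representation theorem, $A\mapsto J(A)$ is an isomorphism from the lattice of closed sets onto the lattice of finite downward closed subsets of $(J,\subseteq)$. The {\bf height} of $j$ is $|J(j)|$.

For $j,k\in J$, write $j\sim k$ if $k=gj$ for some $g\in G$ fixing $j^-$ pointwise. This is a $G$-invariant equivalence relation, whose classes we call {\bf blocks}. The members $j$ of a block have the same height and the same $j^-$, which we call the {\bf base} of the block.

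If $j=\acl(x)$, then $\acl(x')\sim j$ for every realization $x'$ of the non-algebraic type $\tp(x/j^-)$. Together with Section \ref{SS:cat}, this has two consequences: every block is infinite, and a $G$-orbit in $J$ contains only finitely many blocks with a given base.

An {\bf extension} is a pair $(a,b)$ of imaginaries with $G_b\leq G_a$. It comes with the projection $\pi\colon Gb\to Ga$, $gb\mapsto ga$, whose fiber over $a$ is $G_ab$. The extension is {\bf algebraic} if $J(b)=J(a)$. It is {\bf minimal} if $|J(b)\setminus J(a)|=1$ and all elements of $G_ab$ have the same type over $\acl(a)$. In the minimal case, for $b'\in Gb$, we let $\iota(b')$ be the unique element of $J(b')\setminus J(\pi b')$.

\begin{lemma}\label{L:steps}
Let $(a,b)$ be an extension.
\begin{enumerate}
\item There are $a=a_0,a_1,\ldots,a_r$ such that each $(a_i,a_{i+1})$ is an algebraic or a minimal extension, and $(b,a_r)$ is an algebraic extension.
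\item If $(a,b)$ is minimal, then there is an integer $s\geq1$, called its {\bf degree}, with the following property. For each $a'\in Ga$ there is a block $C(a')$, with base contained in $\acl(a')$, such that $\iota$ maps $\pi^{-1}(a')$ onto $C(a')\setminus J(a')$ in an $s$-to-one fashion.
\item Let $(a,b)$ be minimal of degree $s$, and let $b_1,\ldots,b_k\in G_ab$ have distinct images under $\iota$. Put $c_i:=(a,b_1,\ldots,b_i)$. Then $(c_i,c_{i+1})$ is minimal of degree $s$ for $0\leq i<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $a_i$ is defined and $J(a_i)\subsetneq J(b)$. Let $j=\acl(x)$ be a minimal element of $J(b)\setminus J(a_i)$. Let $d\in\acl(a_i)$ be the parameter of a formula isolating $\tp(x/\acl(a_i))$. Put $a_{i+1}:=(a_i,d)$ and $a_{i+2}:=(a_i,d,x)$. These are an algebraic and a minimal step, and $J(a_{i+2})=J(a_i)\cup\{j\}$. Once $J(a_i)=J(b)$, end the sequence with $(a_i,b)$.

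(2) By equivariance we may take $a'=a$. Put $A:=\acl(a)$ and $j:=\iota(b)$, so that $A\cap j=j^-$. Let $C(a)$ be the block of $j$. By minimality $G_ab=G_Ab$, so $\iota$ maps $G_ab$ into $C(a)\setminus J(a)$. If $k\in C(a)\setminus J(a)$, then $A\cap k=j^-$. Lemma \ref{L:lattice}(2) gives $g\in G_A$ with $gj=k$, that is, with $\iota(gb)=k$. The fiber over $k$ is finite, being contained in $A\vee k$, and $G_A$ permutes the fibers transitively.

(3) We have $J(c_i)=J(a)\cup\{\iota(b_1),\ldots,\iota(b_i)\}$. So every $b'\in G_ab$ with $\iota(b')\notin J(c_i)$ satisfies $\acl(b')\cap\acl(c_i)=\acl(a)$. By Lemma \ref{L:lattice}(2), all such $b'$ have the same type over $\acl(c_i)$. They therefore form the orbit $G_{c_i}b_{i+1}$, and the assertion follows from (2).
\end{proof}

\subsection{Weightings}
A {\bf weighting} is a function $w\colon J\to[0,1)$ whose support is $J(D_w)$ for some closed set $D_w$, and which satisfies $w(C):=\sum_{j\in C}w(j)<1$ for every block $C$. For $a\in\Meq$ and for a subset $p$ of a sort, put
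\[\widehat w(a):=\prod_{j\in J(a)}w(j),\qquad \widehat w(p):=\sum_{a\in p}\widehat w(a).\]
We have $\widehat w(a)>0$ if and only if $a\in D_w$, so the sum has finitely many nonzero terms.

A {\bf task} is a triple $t=(a,b,q)$, where $(a,b)$ is a minimal extension and $q\subseteq Gb$ is an $H$-orbit. For $a'\in\pi q$ and $\delta>0$, put
\[\rho^t_w(a'):=\sum_{b'\in q\cap\pi^{-1}(a')}w(\iota(b')),\qquad u^t_w(\delta):=\widehat w\big(\{a'\in\pi q\colon \rho^t_w(a')\geq\delta\}\big).\]
Thus $\rho^t_w(a')$ is the total weight of the witnesses to $q$ over $a'$.

\begin{lemma}\label{L:weights}
There is a sequence $(w_n)$ of weightings with the following properties.
\begin{enumerate}
\item[(W1)] For each nonempty $H$-invariant subset $p$ of a sort, the sequence $\widehat w_n(p)$ is nondecreasing and eventually positive.
\item[(W2)] For each minimal extension $(a,b)$, all large $n$, and all $a'\in Ga\cap D_{w_n}$,
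\[w_n\big(C(a')\setminus J(a')\big)\geq 1-(|J(a)|+1)/n.\]
\item[(W3)] For each task $t=(a,b,q)$ and each $l$, there is $\delta>0$ such that $u^t_{w_n}(\delta)\geq\widehat w_l(\pi q)$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two operations on a weighting $w$. Write $D:=D_w$. To {\bf enlarge} $w$ is to pass to a weighting which agrees with $w$ on $J(D)$. By giving small weights to the new elements, we can enlarge $w$ so that its support contains any given finite subset of $J$. Enlarging does not decrease any of the numbers $\widehat w(p)$ and $u^t_w(\delta)$.

The second operation depends on an element $j=\acl(x)$ of $J(D)$ and on a finite union of sorts $\Sigma$. Let $D_0$ be the closed set with $J(D_0)=\{i\in J(D)\colon j\not\subseteq i\}$. Note that $j^-\subseteq D_0$ and $x\notin D_0$. Choose a finite $A\subseteq D_0$ which contains $D_0\cap\Sigma$, a generator of each $i\in J(D_0)$, and the parameter of a formula isolating $\tp(x/j^-)$. As $\cN$ has no algebraicity over $\M$, the orbit $H_Ax$ is infinite. Pick $h\in H_A$ with $hx\notin D$. Then
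\[hi=i\ \text{ for } i\in J(D_0),\qquad hj\sim j,\qquad hi\notin J(D)\ \text{ for } i\in J(D)\setminus J(D_0).\]
So we may define a function $w'$ with support $J(D)\cup J(hD)$ by
\[w'(j)=w'(hj):=w(j)/2,\qquad w'(i)=w'(hi):=w(i)\ \text{ for } i\in J(D)\setminus\{j\}.\]
We say that $w'$ is obtained by {\bf splitting $j$ over $\Sigma$}.

\begin{claim}\label{C:split}
The function $w'$ is a weighting. We have $\widehat{w'}(p)\geq\widehat w(p)$ for every $H$-invariant subset $p$ of a sort. We also have $u^t_{w'}(\delta)\geq u^t_w(\delta)$ for every $\delta>0$ and every task $t=(a,b,q)$ with $a\in\Sigma$.
\end{claim}
\begin{proof}[Proof of Claim]
If $i\supsetneq j$, then $(hi)^-\supseteq hj$ is not contained in $D$. So a block whose base is contained in $D$ keeps its total weight. Any other block $C$ misses $J(D)$, and then $w'(C)\leq w(h^{-1}C)<1$. Thus $w'$ is a weighting.

Let $a'\in D$. If $j\notin J(a')$, then $\widehat{w'}(a')=\widehat w(a')$. If $j\in J(a')$, then $ha'\notin D$ and $\widehat{w'}(a')=\widehat{w'}(ha')=\widehat w(a')/2$. Since $h\in H$, summing over $a'\in p\cap D$ gives $\widehat{w'}(p)\geq\widehat w(p)$.

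The same summation gives the last assertion, once we check the following for $a'\in\pi q\cap D$: we have $\rho^t_{w'}(a')\geq\rho^t_w(a')$, and if $j\in J(a')$ then also $\rho^t_{w'}(ha')\geq\rho^t_w(a')$. Let $b'$ range over $q\cap\pi^{-1}(a')$, and note that $hb'\in q\cap\pi^{-1}(ha')$.

If $j\in J(a')$, then $\iota(b')\neq j$. So both $w'(\iota(b'))$ and $w'(\iota(hb'))$ are at least $w(\iota(b'))$, which gives the two inequalities. If $j\notin J(a')$, then $a'\in D_0\cap\Sigma$, so $ha'=a'$. The only terms of $\rho^t_w(a')$ which decrease are those with $\iota(b')=j$. Each of them loses $w(j)/2$, while the term of $hb'$ rises from $0$ to $w(j)/2$.
\end{proof}

Enumerate $J$ as $(j_n)_{n\geq 1}$, and let $(t_n)_{n\geq1}$ list each task infinitely often. Enumerate the sorts, and let $\Sigma_n$ be the union of the first $n$ of them. Put $w_0:=0$. We obtain $w_n$ from $w_{n-1}$ in three steps.

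\medskip

\noindent{\bf Step 1.} Let $t_n=(a,b,q)$. For each of the finitely many $a'\in\pi q\cap D_{w_{n-1}}$, choose $b'\in q\cap\pi^{-1}(a')$. Enlarge $w_{n-1}$ to a weighting $v$ whose support contains $j_n$ and all these $\iota(b')$. Then
\begin{equation}\label{E:task}
u^{t_n}_v(\delta)\geq\widehat w_{n-1}(\pi q)\quad\text{for some }\delta>0.
\end{equation}

\noindent{\bf Step 2.} Split repeatedly over $\Sigma_n$ until all weights are at most $1/n$. To see that this is possible, note that splitting $j$ replaces it by two elements of the same height and half the weight. Apart from that, it only adds copies of elements of greater height, with unchanged weights. So finitely many splittings suffice if we treat the heights in decreasing order.

\medskip

\noindent{\bf Step 3.} Let $J_n$ be the union of the finitely many $G$-orbits in $J$ which meet the current support. Its elements have bounded height. For $r=1,2,\ldots$ in turn, consider the blocks $C\subseteq J_n$ of height $r$ whose base $B$ has $J(B)$ contained in the current support. There are finitely many of them, and each is infinite. Add finitely many new elements of each such $C$ to the support, with weights at most $1/n$, so that its total weight lies in $[1-1/n,1)$. The support stays downward closed, so this is an enlargement. It can bring new blocks into consideration only at heights greater than $r$. Hence we end with a weighting $w_n\leq 1/n$ such that $w_n(C)\geq1-1/n$ for every block $C\subseteq J_n$ with base contained in $D_{w_n}$.

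\medskip

Property (W1) follows from Claim \ref{C:split} and the fact that the supports exhaust $J$. For (W2), note that $C(a')\subseteq G\iota(b)\subseteq J_n$ when $n$ is large, and apply Step 3. For (W3), choose $n>l$ with $t_n=t$ and $a\in\Sigma_n$, and combine \eqref{E:task} with Claim \ref{C:split}.
\end{proof}

\subsection{Proof of Theorem \ref{T:suff}}
We now pass to the limit and show that the resulting measure lives on a single orbit.

\begin{proof}[Proof of Theorem \ref{T:suff}]
Fix $(w_n)$ as in Lemma \ref{L:weights}. For an $H$-invariant subset $p$ of a sort, put $m(p):=\lim_n\widehat w_n(p)\in[0,\infty]$. By (W1) and monotone convergence, $m$ is countably additive.

\begin{claim}\label{C:consistent}
For each extension $(a,b)$ there is $d\in(0,\infty)$ such that $m(\pi^{-1}p)=d\cdot m(p)$ for all $H$-invariant $p\subseteq Ga$. For a minimal extension we may take $d$ to be its degree.
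\end{claim}
\begin{proof}[Proof of Claim]
For an algebraic extension we have $\widehat w_n(b')=\widehat w_n(\pi b')$, so $d=|G_ab|$ works. For a minimal extension of degree $s$, Lemma \ref{L:steps}(2) gives
\[\widehat w_n(\pi^{-1}p)=\sum_{a'\in p}\widehat w_n(a')\cdot s\cdot w_n\big(C(a')\setminus J(a')\big).\]
The last factor is at most $1$, and by (W2) it tends to $1$ uniformly over the terms with $\widehat w_n(a')>0$. So $d=s$ works. In general, use Lemma \ref{L:steps}(1): multiply the constants of the extensions $(a_i,a_{i+1})$ and divide by the constant of $(b,a_r)$.
\end{proof}

Taking $a$ to be the empty tuple, for which $m(Ga)=1$, we see that $0<m(Gb)<\infty$ for all $b$.

Let $T$ be the Polish space of all maps $\tau$ which assign to each $a\in\Meq$ an $H$-orbit $\tau(a)\subseteq Ga$, so that $\pi(\tau(b))=\tau(a)$ for every extension $(a,b)$. If $e_n$ lists the first $n$ points in an enumeration of $M$, then $T$ is the inverse limit of the countable sets of $H$-orbits in $Ge_n$. By Claim \ref{C:consistent} and Kolmogorov's theorem, there is a unique Borel probability measure $\mu$ on $T$ with
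\[\mu\big(\{\tau\colon\tau(a)=p\}\big)=m(p)/m(Ga)\]
for all $a\in\Meq$ and all $H$-orbits $p\subseteq Ga$.

The group $G$ acts continuously on $T$ by $(g\tau)(a):=\tau(g^{-1}a)$, and the formula shows that $\mu$ is invariant. Since $H$ is closed, it is the stabilizer of the point $\tau_0\in T$ given by $\tau_0(a):=Ha$. Thus $G\tau_0$ and $[\cN]_\M$ are isomorphic Borel $G$-spaces. It remains to prove that $\mu(G\tau_0)=1$.

Say that $\tau$ is {\bf rich} at the extension $(a,b)$ if, for every $H$-orbit $q\subseteq Gb$ with $\pi q=\tau(a)$, there is $b'\in G_ab$ with $\tau(b')=q$.

\begin{claim}\label{C:rich}
Almost every $\tau$ is rich at all extensions.
\end{claim}
\begin{proof}[Proof of Claim]
Let $G_c\leq G_b\leq G_a$. If $\tau$ is rich at $(a,b)$ and at all $G$-conjugates of $(b,c)$, then it is rich at $(a,c)$. If it is rich at $(a,c)$, then it is rich at $(a,b)$, since each $H$-orbit in $Gb$ lifts to $Gc$. By Lemma \ref{L:steps}(1), we need only consider algebraic and minimal extensions.

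Let $(a,b)$ be algebraic, with $G_ab=\{b_1,\ldots,b_k\}$, and let $\tau\in T$. Pick $(a',b_1',\ldots,b_k')$ in $\tau(a,b_1,\ldots,b_k)$. Then $\pi^{-1}(a')=\{b'_1,\ldots,b'_k\}$. If $\pi q=\tau(a)$, then $q$ contains some $b_i'$, and so $\tau(b_i)=q$.

Now let $t=(a,b,q)$ be a task, let $s$ be the degree of $(a,b)$, and put $p:=\pi q$. There are countably many tasks, so it suffices to show that
\[\Omega:=\{\tau\colon\tau(a)=p\text{ and }\tau(b')\neq q\text{ for all }b'\in G_ab\}\]
is null. Fix $k$. Since $C(a)$ is infinite, there is $c=(a,b_1,\ldots,b_k)$ as in Lemma \ref{L:steps}(3), and Claim \ref{C:consistent} gives $m(Gc)=s^km(Ga)$. For $\tau\in\Omega$, the orbit $\tau(c)$ is contained in
\[Z:=\{(a',b_1',\ldots,b_k')\in Gc\colon a'\in p\text{ and }b_1',\ldots,b'_k\notin q\}.\]
The value of $\widehat w_n$ on such a tuple is $\widehat w_n(a')\prod_iw_n(\iota(b_i'))$. Also $\sum_{b'\in\pi^{-1}(a')}w_n(\iota(b'))\leq s$. Therefore
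\[\widehat w_n(Z)\leq\sum_{a'\in p}\widehat w_n(a')\big(s-\rho^t_{w_n}(a')\big)^k.\]
Given $l$, take $\delta\leq1$ as in (W3); it does not depend on $k$. Separating the terms with $\rho^t_{w_n}(a')<\delta$ from the others, we get for large $n$ that
\[s^{-k}\,\widehat w_n(Z)\leq\widehat w_n(p)-\widehat w_l(p)+\widehat w_n(p)(1-\delta/s)^k.\]
Letting $n\to\infty$ gives
\[\mu(\Omega)\,m(Ga)\leq s^{-k}m(Z)\leq m(p)-\widehat w_l(p)+m(p)(1-\delta/s)^k.\]
Now let $k\to\infty$, and then $l\to\infty$.
\end{proof}

Finally, let $\tau$ be rich at all extensions. Consider the pairs $(\bar a,\bar a')$ of tuples in $M$ with $\bar a'\in\tau(\bar a)$. We check that they form a back-and-forth system. Given $x\in M$, the orbit $\tau(\bar ax)$ projects onto $\tau(\bar a)$, so it contains a tuple $\bar a'x'$. Given $x'\in M$, the orbit $q:=H(\bar a'x')$ projects onto $\tau(\bar a)$, so richness provides $x$ with $\tau(\bar ax)=q$.

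We obtain a permutation $g$ of $M$ with $g\bar a\in\tau(\bar a)\subseteq G\bar a$ for all tuples $\bar a$. Hence $g\in G$ and $\tau(\bar a)=Hg\bar a$ for all $\bar a$. That is, $\tau=g^{-1}\tau_0$. By Claim \ref{C:rich}, $\mu(G\tau_0)=1$.
\end{proof}

\section{Over every other $\omega$-categorical structure, it is not}\label{S:fail}

Throughout this section $\M$ is $\omega$-categorical. We prove the following.

\begin{theorem}\label{T:fail}
If $\M$ interprets an infinite group, or if $\M$ is not $\omega$-stable, then some expansion with no algebraicity over $\M$ is not quasi--random over $\M$.
\end{theorem}

Such an expansion is neither highly algebraic nor random over $\M$. It therefore refutes both (2) and (3) of Theorem \ref{T:main}, whose proof will then be complete.

\subsection{Generic expansions}
Both counterexamples come from a version of Fra\"iss\'e's construction. Let $\Sigma$ be a union of finitely many $G$-orbits in $\Meq$. Any $G$-set with finitely many orbits and open stabilizers can be viewed in this way.

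An {\bf amalgamation class on $\Sigma$} is a nonempty countable family $\cK$ of structures, in a fixed relational language and with finite subsets of $\Sigma$ as domains, such that:
\begin{itemize}
\item $\cK$ is $G$-invariant and closed under substructures, including the empty one;
\item if $\cA,\cB\in\cK$ agree on the intersection of their domains $A,B$, then every finite $D$ with $A\cup B\subseteq D\subseteq\Sigma$ is the domain of a member of $\cK$ extending both.
\end{itemize}
A structure $\cP$ on $\Sigma$ determines an expansion $(\M,\cP)$ of $\M$, by pulling its relations back to powers of $M$. The automorphism group of $(\M,\cP)$ is the stabilizer of $\cP$ in $G$.

\begin{lemma}\label{L:generic}
For every amalgamation class $\cK$ on $\Sigma$ there is a structure $\cP$ on $\Sigma$, with all its finite substructures in $\cK$, such that $\cN:=(\M,\cP)$ satisfies the following.
\begin{enumerate}
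\item $\cN$ has no algebraicity over $\M$.
\item If $\cN$ is quasi--random over $\M$, then for every sufficiently large finite $F\subseteq M$ there is a $G_F$-invariant probability measure $\mu$ on $G_F\cP$ such that $\mu(\{\cP'\colon\cB\subseteq\cP'\})>0$ for every $\cB\in\cK$ whose domain is disjoint from $\acl(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a finite $A\subseteq\Meq$ {\bf full} if $\acl(A)\cap\Sigma\subseteq A$. Each finite $A$ is contained in the full set $A\cup(\acl(A)\cap\Sigma)$. We write $\cP|A$ for the restriction of $\cP$ to $A\cap\Sigma$. We build $\cP$ as the union of a chain in $\cK$ whose domains exhaust $\Sigma$, meeting the following countably many requirements.
\begin{enumerate}
\item[(i)] If $A$ is full and $\cB\in\cK$ extends $\cP|A$, then $g\cB\subseteq\cP$ for some $g\in G_A$.
\item[(ii)] If $b\notin\acl(c)$, then there are a full set $A\ni b,c$ and $g\in G_c$ with $gb\neq b$ and $g(\cP|A)=\cP|gA$.
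\end{enumerate}

Let $\cD$, with domain $D$, be the current member of the chain. To meet (i) for $A$ and $\cB$, first extend $\cD$ so that $A\cap\Sigma\subseteq D$. If $\cB$, with domain $B$, extends $\cD|A$, then Neumann's lemma gives $g\in G_A$ with $g(B\setminus A)\cap D=\emptyset$. We amalgamate $\cD$ with $g\cB$.

To meet (ii), take a full $A\supseteq D\cup\{b,c\}$ and extend $\cD$ so that $D=A\cap\Sigma$. Put $A_0:=A\cap\acl(c)$. Neumann's lemma gives $g\in G_{A_0}$ with $g(A\setminus A_0)\cap A=\emptyset$. We amalgamate $\cD$ with $g\cD$.

Consider now the maps $g\upharpoonright A$, where $g\in G$, $A$ is full, and $g(\cP|A)=\cP|gA$. This family is closed under inverses. If $A'\supseteq A$ is full, then (i), applied to $gA$ and $g(\cP|A')$, extends $g\upharpoonright A$ to a member of the family with domain $A'$. By back-and-forth, each member extends to an element of $H$.

So, by (ii), $H_c$ fixes no imaginary outside $\acl(c)$. If $H_cb$ is finite, then this set is itself an imaginary fixed by $H_c$. It lies in $\acl(c)$, and hence so does $b$. This proves (1).

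In (2), the measure exists by Lemmas \ref{L:local} and \ref{L:support}. Given $\cB$, amalgamate it with $\cP|A$, where $A:=F\cup(\acl(F)\cap\Sigma)$. By (i) there is $g\in G_F$ with $\cB\subseteq g^{-1}\cP$. So the event in (2) is nonempty. It is invariant under an open subgroup of $G_F$, so it has positive measure by Lemma \ref{L:support}.
\end{proof}

\subsection{Structures which interpret an infinite group}
We use the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}: for each $\varepsilon>0$ there is $\eta>0$ such that any graph with $v$ vertices and at most $\eta v^3$ triangles can be made triangle-free by deleting at most $\varepsilon v^2$ edges. We apply it to the multiplication table of a group, as is done for Roth-type theorems; see \cite{Sol}.

\begin{proof}[Proof of Theorem \ref{T:fail} when $\M$ interprets an infinite group]
Let $\Gamma$ be an infinite group which is definable in a sort of $\Meq$ over a tuple $e$ in $M$. For $e'=ge$, let $\Gamma_{e'}$ be $g\Gamma$ with the transported multiplication. Put
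\[\Sigma:=\{(e',x,i)\colon e'\in Ge,\ x\in\Gamma_{e'},\ i\in\{1,2,3\}\}.\]
Let $\cK$ be the family of graphs on finite subsets of $\Sigma$ in which every triangle has the form
\[\Delta_{e'}(x,y):=\{(e',x,1),(e',y,2),(e',xy,3)\}.\]
Amalgamating without new edges creates no new triangles, so $\cK$ is an amalgamation class. Let $\cN$ be given by Lemma \ref{L:generic}. Suppose that it is quasi--random over $\M$, and take $F$ containing $e$ and $\mu$ as in Lemma \ref{L:generic}(2).

The group $G_F$ has finitely many orbits on $\Gamma^2$. So there is $\delta>0$ such that each $\Delta_e(x,y)$ disjoint from $\acl(F)$ is a triangle with probability at least $\delta$. By $\omega$-categoricity $\Gamma$ is locally finite, so it has finite subgroups $\Lambda$ of arbitrarily large order $n$. Of the $n^2$ sets $\Delta_e(x,y)$ with $x,y\in\Lambda$, at most $3n\,|\Gamma\cap\acl(F)|$ meet $\acl(F)$.

Taking expectations, for large $n$ we find a graph in $\cK$ on the $3n$ vertices $\{e\}\times\Lambda\times\{1,2,3\}$ with at least $\delta n^2/2$ triangles. It has at most $n^2$ triangles, and they are pairwise edge-disjoint. For large $n$ this contradicts the triangle removal lemma with $\varepsilon=\delta/20$.
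\end{proof}

\subsection{Structures which are not $\omega$-stable}
Instability and the failure of one-basedness both produce the following configuration.

\begin{lemma}\label{L:config}
If $\M$ is not $\omega$-stable, then there is a $G$-orbit $R$ of pairs of tuples with the following property. For every finite $F\subseteq M$ there are tuples $x_i,y_i$ $(i\geq0)$ and $y^*$, and an algebraically closed $E\subseteq\Meq$ containing $F\cup\{x_i,y_i\colon i\geq1\}$, such that:
\begin{enumerate}
\item[(a)] each of the sequences $(x_i)_{i\geq0}$ and $(y_i)_{i\geq0}$ is indiscernible over $F$ together with the other, $(x_i,y_j)\in R$ for all $i,j$, and $(x_0,y^*)\notin R$;
\item[(b)] $\tp(y^*/E)=\tp(y_0/E)$;
\item[(c)] $\acl(Ex_0)\cap\acl(Ey)=E$ for $y\in\{y_0,y^*\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may work in a saturated elementary extension of $\M$. Indeed, the configuration we build is countable, and every countable elementary extension of $\M$ is isomorphic to $\M$ over $F$. By Fact \ref{F:CHL}(1) there are two cases.

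\medskip

\noindent{\bf Case (1).} Assume that $\M$ is unstable. There are a formula $\varphi$ and an indiscernible sequence $c_t=(a_t,b_t)$, $t\in\Q$, such that $\varphi(a_s,b_t)$ holds if and only if $s<t$. Let $R$ be given by $\tp(a_0,b_1)$. Given $F$, Ramsey's theorem and compactness let us assume that the sequence is indiscernible over $F$, without changing $R$. Put
\[x_0:=a_0,\quad y_0:=b_1,\quad y^*:=b_{-1},\qquad x_i:=a_{-1-i},\quad y_i:=b_{1+i}\quad(i\geq1),\]
and let $E:=\acl(F\cup\{c_t\colon|t|>1\})$. Then (a) is clear. The infinite sequence $(c_t)_{|t|\leq1}$ is indiscernible over $F\cup\{c_t\colon|t|>1\}$, and hence over its algebraic closure. This gives (b).

For (c), let $-1\leq s<t\leq1$ and $z\in\acl(Ec_s)\cap\acl(Ec_t)$. Choose a finite subset $E_0$ of $F\cup\{c_u\colon|u|>1\}$ with $z\in\acl(E_0c_s)\cap\acl(E_0c_t)$. For some $r>1$, the sequence $(c_u)_{|u|<r}$ is indiscernible over $E_0$. Let $Z_u$ be the intersection of $\acl(E_0c_u)$ with the sort of $z$. These sets have the same finite size, so infinitely many of them form a $\Delta$-system. By indiscernibility, any three of them do. Hence $z\in Z_s\cap Z_t\subseteq Z_u$ whenever $1<u<r$, and so $z\in E$.

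\medskip

\noindent{\bf Case (2).} Assume that $\M$ is stable but not one-based. Take tuples $a,b$ which are dependent over $D:=\acl(a)\cap\acl(b)$. Let $R$ be given by $\tp(a,b')$, where $b'$ realizes $\tp(b/D)$ and $a\perp_Db'$. Then $\acl(a)\cap\acl(b')=D$. So the two entries of a pair in $R$ are independent over the intersection of their closures, and therefore $(a,b)\notin R$.

Given $F$, move $(a,b)$ by an automorphism so that $ab\perp_\emptyset F$, and hence $ab\perp_DF$. Put $x_0:=a$ and $y^*:=b$. Choose realizations $x_i$ $(i\geq1)$ of $\tp(a/D)$ and $y_i$ $(i\geq0)$ of $\tp(b/D)$ so that the family $F,ab,y_0,x_1,y_1,\ldots$ is independent over $D$. Let $E:=\acl(D\cup F\cup\{x_i,y_i\colon i\geq1\})$. Stationarity gives (a) and (b).

For (c), let $y\in\{y_0,y^*\}$ and $z\in\acl(Ex_0)\cap\acl(Ey)$. From $E\perp_Dx_0y$ we get $Ez\perp_{x_0}y$ and $Ez\perp_yx_0$. So the canonical base of the strong type of $Ez$ over $x_0y$ lies in $\acl(x_0)\cap\acl(y)=D$. Thus $Ez\perp_Dx_0y$, and hence $z\perp_Ex_0$. As $z\in\acl(Ex_0)$, we conclude that $z\in E$.
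\end{proof}

We will color the pairs in $R$ with infinitely many colors, so that certain marked pairs are not joined by a monochromatic path of length three. To obtain amalgamation we record the obstructions in auxiliary relations, a device familiar from universal structures with forbidden homomorphisms \cite{CSS,HN}.

\begin{proof}[Proof of Theorem \ref{T:fail} when $\M$ is not $\omega$-stable]
Let $R$ be as in Lemma \ref{L:config}, and let $\Sigma$ be the disjoint union of its two projections. We view $R$ as the edge set of a bipartite graph on $\Sigma$. A member of $\cK$ on a finite set $A\subseteq\Sigma$ consists of:
\begin{itemize}
\item a color $f(uw)\in\N$ for each edge $uw$ in $A$;
\item a set of {\bf marked} pairs in $A$, each of which is a non-edge joining the two sides;
\item a finite set $K(uv)\subseteq\N$ for each unordered pair of distinct $u,v\in A$ on the same side.
\end{itemize}
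For distinct $u,v$ on either side and $w$ on the other side, we require:
\begin{enumerate}
\item[(K1)] if $uw$ and $vw$ are edges of the same color $k$, then $k\in K(uv)$;
\item[(K2)] if $uw$ is marked and $vw$ is an edge of color $k$, then $k\notin K(uv)$.
\end{enumerate}
These data are coded by countably many binary relations.

\begin{claim}
$\cK$ is an amalgamation class on $\Sigma$.
\end{claim}
\begin{proof}[Proof of Claim]
Only amalgamation needs proof. Let $\cA,\cB\in\cK$ agree on $A\cap B$, and let $D\supseteq A\cup B$ be finite. Call a pair in $D$ {\bf old} if it is contained in $A$ or in $B$, and {\bf new} otherwise. Give the new edges pairwise distinct colors which occur in $\cA$ and $\cB$ neither as colors nor as elements of the sets $K(uv)$. Mark no new pair. For a new pair $uv$ on one side, let $K(uv)$ be the smallest set allowed by (K1). Note that two distinct edges of the same color are both old. Also, three points whose pairs are all old lie together in $A$ or in $B$.

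Suppose that $uv$ is old. In a violation of (K1), both edges would be old. In a violation of (K2), $uw$ would be old because it is marked, and $vw$ would be old because its color is in $K(uv)$. Either violation would take place inside $\cA$ or $\cB$, which is impossible.

Suppose that $uv$ is new. Then (K1) holds by definition. If (K2) fails, there are $w$ and $w'$ such that $uw$ is marked and $vw$, $uw'$, $vw'$ are edges of one color $k$. Here $w\neq w'$, since $uw$ is not an edge. All four pairs are old. So, up to exchanging $\cA$ and $\cB$, we have $u\in A\setminus B$, $v\in B\setminus A$ and $w,w'\in A\cap B$. Now (K1) in $\cB$, applied to $w,w'$ and $v$, gives $k\in K(ww')$. But (K2) in $\cA$, applied to $w,w'$ and $u$, gives $k\notin K(ww')$, a contradiction.
\end{proof}

Let $\cN$ be given by Lemma \ref{L:generic}. Suppose that it is quasi--random over $\M$, and take $F$ and $\mu$ as in Lemma \ref{L:generic}(2). Apply Lemma \ref{L:config} to $F$. Neither $x_0$ nor $y^*$ lies in $E$, since otherwise (b) would give $(x_0,y^*)\in R$. In particular, they lie outside $\acl(F)$. The structure on $\{x_0,y^*\}$ in which this pair is marked belongs to $\cK$. Hence
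\begin{equation}\label{E:marked}
\mu(x_0y^*\text{ is marked})>0.
\end{equation}
Under $\mu$, the colors are random variables. By (b), $x_iy^*$ is an edge for $i\geq1$, so we may put
\[\alpha:=\big(f(x_iy_j)\big)_{i\geq0,\,j\geq1},\qquad\beta:=\big(f(x_iy_0)\big)_{i\geq1},\qquad\beta^*:=\big(f(x_iy^*)\big)_{i\geq1}.\]

\begin{claim}\label{C:law}
The pairs $(\alpha,\beta)$ and $(\alpha,\beta^*)$ have the same distribution.
\end{claim}
\begin{proof}[Proof of Claim]
Let $E_0\subseteq E$ be finite and contain $F$ and $x_1,\ldots,x_n$. By (b), some $g\in G_{E_0}$ sends $y_0$ to $y^*$. It preserves $\mu$ and, modulo null sets, every event in $\cF_{E_0}$. So the first $n$ coordinates of $\beta$ and of $\beta^*$ have the same distribution on each such event. As $E_0$ grows, these events form an algebra generating $\cF_E$. Hence $\beta$ and $\beta^*$ have the same conditional distribution over $\cF_E$.

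The variables $\alpha$, $\beta$, $\beta^*$ are measurable with respect to $\cF_{\acl(Ex_0)}$, $\cF_{\acl(Ey_0)}$, $\cF_{\acl(Ey^*)}$, respectively. By (c) and Fact \ref{F:JT}, each of $\beta$ and $\beta^*$ is conditionally independent from $\alpha$ over $\cF_E$. The claim follows.
\end{proof}

By Poincar\'e recurrence, a stationary sequence with values in a countable set almost surely returns to its initial value. By (a), this applies to the sequence $(f(x_0y_j))_{j\geq0}$. For each $j\geq 1$, it also applies to the sequence of pairs $(f(x_iy_0),f(x_iy_j))_{i\geq0}$. So, almost surely, there is $j\geq1$ with $f(x_0y_j)=f(x_0y_0)$, and then there is $i\geq1$ with
\[f(x_0y_j)=f(x_iy_j)=f(x_iy_0).\]
The existence of $i,j\geq1$ satisfying the displayed equalities is an event determined by $(\alpha,\beta)$. By Claim \ref{C:law}, almost surely there are $i,j\geq1$ and $k$ with
\[f(x_0y_j)=f(x_iy_j)=f(x_iy^*)=k.\]
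Here $x_0\neq x_i$, as $x_0\notin E$. By (K1) we get $k\in K(x_0x_i)$, and then (K2) shows that $x_0y^*$ is not marked. This contradicts \eqref{E:marked}.
\end{proof}

\section{Examples}\label{S:ex}

The first two examples have a disintegrated base. They show that quasi--randomness over $\M$ and quasi--randomness in the sense of \cite{CJP} do not imply each other.

\begin{example}[Imaginaries are needed]\label{Ex:imag}
Let $\M$ be an equivalence relation with infinitely many classes, all infinite. Let $\cN$ add a perfect matching on the set of classes. Then $\cN$ has no algebraicity in the usual sense, so its isomorphism class carries a $\mathrm{Sym}(M)$-invariant measure. However, every finite $F$ misses two matched classes $c,c'$, and $c'\in\acl(c,\cN)\setminus\acl(\{c\}\cup F)$. So $\cN$ is highly algebraic over $\M$, and is not quasi--random over $\M$.
\end{example}

\begin{example}[Multigraphs]
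Let $\M$ consist of the vertices and edges of a countably infinite multigraph in which any two distinct vertices are joined by infinitely many edges, together with the incidence relation. The endpoints of an edge are algebraic over it, so no expansion of $\M$ is quasi--random in the sense of \cite{CJP}. But $\M$ is interpretable in a pure set, and hence disintegrated. By Theorem \ref{T:main}, every expansion supplied by Lemma \ref{L:generic} is random over $\M$. One instance is the expansion by a generic set of edges containing no triangle.
\end{example}

The last two examples concern the boundary in Theorem \ref{T:main}.

\begin{example}[The rationals]
For $\M=(\Q,<)$ there is a simple witness to Theorem \ref{T:fail}. Let $\cN$ name an irrational cut. Every imaginary of $\M$ has the same stabilizer as a finite tuple, so $\cN$ has no algebraicity over $\M$. Given a finite $F$, choose rationals $a<b$ on either side of the cut with $[a,b]\cap F=\emptyset$. The event that the cut lies between $a$ and $b$ has infinitely many disjoint $G_F$-translates. By Lemmas \ref{L:support} and \ref{L:local}, $\cN$ is not quasi--random over $\M$.
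\end{example}

\begin{example}[Finite relational languages]
Let $\M$ be homogeneous in a finite relational language. By a theorem of Macpherson \cite{Mac}, it interprets no infinite group. If it is stable, then it is $\omega$-stable, since quantifier elimination reduces the counting of types to finitely many formulas. So the criteria of \cite{CJP} and \cite{AFP} hold over $\M$ if and only if $\M$ is stable. In particular, they fail over the random graph, the Henson graphs and the generic partial order.
\end{example}

\end{document}
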